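\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}
\pagestyle{plain}

\title{On Secrecy Capacity of Minimum Storage Regenerating Codes with Given Sub-Packetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how the secrecy capacity of a linear minimum storage regenerating (MSR) code with $n=d+1$ nodes depends on its sub-packetization $\alpha=r\beta$, where $r=d-k+1\ge2$. Against an $(l_1,l_2)$-eavesdropper, the upper bound $(k-l_1-l_2)(1-1/r)^{l_2}\alpha$ is known to be attained at $\alpha=r^{n-1}$. First, we prove that for $l_2\ge2$ it can be attained if and only if $\alpha=\lambda r^{k-1}$ and a $k$-$(n,k+1,\lambda)$ design exists. For $d\le2k$ this says that $r^k$ divides $\alpha$. Second, we give a smaller bound for every $\alpha<r^{k-1}$, together with a construction that matches it asymptotically up to a constant factor in $\log\alpha$. Finally, for $\beta<r$ we enlarge the range in which the capacity is known exactly, and we answer both questions of Huang, Parampalli and Xian. Our main lemma also shows that every linear MSR code has $\alpha\ge r^{(k-1)/(2r)}$, which improves the $\exp(\Omega(k/r))$ bound of Alrabiah and Guruswami.

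{\bf Key Words:} MSR Codes, Secrecy Capacity, Sub-Packetization, Block Designs.
\end{abstract}

\section{INTRODUCTION}

A distributed storage system rebuilds a lost node from data sent by the surviving ones. An eavesdropper who records this traffic may learn more than the lost node contained. This paper asks how finely the data must be divided for that leakage to be small.

\subsection{Regenerating Codes.}

A regenerating code \cite{DGWWR} stores $\alpha$ symbols on each of $n$ nodes. Any $k$ nodes determine the file, and any $d$ nodes can rebuild another one by sending $\beta$ symbols each. An MSR code has file size $k\alpha$ and
\[
\alpha=r\beta,\qquad r=d-k+1.
\]
The number $\alpha$ is called the sub-packetization. We consider linear codes with exact linear repair of all nodes, and we assume $r\ge2$.

Product-matrix codes \cite{RSK} have $\beta=1$ when $d\ge2k-2$. For higher rates there are codes with $\alpha=r^{\lceil n/(r+1)\rceil}$ \cite{LWHY}, and codes whose sub-packetization is independent of $n$ \cite{EM,DLW,DW,WML}. Optimal-access codes need $\alpha\ge r^{\Omega(k/r)}$ \cite{TWB,BK}. For arbitrary linear MSR codes, Alrabiah and Guruswami \cite{AG} proved $\alpha\ge\exp(\Omega(k/r))$ and left open whether the base can be raised to $r$.

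\subsection{Secure Regenerating Codes.}

An $(l_1,l_2)$-eavesdropper reads $l_1$ nodes and observes the repair of $l_2$ others, where $l_1+l_2\le k-1$. The secrecy capacity $B^{(s)}$ of a code is the size of the largest file that it can hide completely from such an eavesdropper.

{\bf Related work:} The problem goes back to Pawar et al.\ \cite{PRR}, and this model to Shah et al.\ \cite{SRK}, who achieved $(k-l_1-l_2)(\alpha-l_2\beta)$ with product-matrix codes. Extending the case $l_2\le2$ of Rawat et al.\ \cite{RKSV}, Goparaju et al.\ \cite{GRCP} proved
\begin{equation}\label{G}
B^{(s)}\le(k-l_1-l_2)\Big(1-\frac1r\Big)^{l_2}\alpha .
\end{equation}
Huang, Parampalli and Xian \cite[Theorem 6]{HPX} took the size of $\beta$ into account. With $t=\lceil r/\beta\rceil$, their theorem states that $B^{(s)}=(k-l_1-l_2)(\alpha-\pi)$, where $\pi=l_2\beta$ for $l_2\le t$ and
\begin{equation}\label{H}
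\alpha-\pi\le(\alpha-t\beta)\Big(1-\frac1r\Big)^{l_2-t}\qquad\text{for }l_2>t.
\end{equation}
For $\beta\ge r$ this is (\ref{G}). They asked whether there are codes with $1<\beta<r$ other than concatenations of scalar codes (their Question 1), and whether such codes can attain (\ref{H}) (their Question 2).

Rawat \cite{Rawat} later attained (\ref{G}) for $n=d+1$, using a code of Ye and Barg \cite{YB} with $\alpha=r^{n-1}$. Rameshwar and Kashyap \cite{RK} extended achievability to all $(n,k,d)$. The moulin codes of Duursma, Li and Wang \cite{DLW}, which share the parameters of cascade codes \cite{EM}, are also relevant. At the MSR point they have $\alpha=r^k$, and a helper sends $\alpha(1-(1-1/r)^c)$ symbols to repair $c$ nodes. This is the value needed for equality in (\ref{G}), so we regard achievability at $\alpha=r^k$ as implicit in \cite{DLW}. These results settle the problem when $\alpha$ may be chosen freely. For a given $\alpha$, we know of no earlier improvement on (\ref{H}).

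{\bf Contributions:} We determine exactly which parameters allow equality in (\ref{H}) when $\beta\ge2$. Equality is impossible for $1<\beta<r$, which answers Question 2 of \cite{HPX}. For $\beta\ge r$ it is equivalent to the existence of a block design. In particular, $r^k$ is the least sub-packetization that attains (\ref{G}) when $d\le2k$, while Steiner systems give new optimal codes with $\alpha=r^{k-1}$ at lower rates.

We also improve the theorem of \cite{HPX} in both of its ranges. The exact formula $\pi=l_2\beta$ is extended to all parameters with $(l_2-1)\beta^2\le(k-l_2)(r-1)$. The bound (\ref{G}) is multiplied by an explicit factor $1-\eta$, where $\eta>0$ whenever $\alpha<r^{k-1}$. An example with $1<\beta<r$ that is more secure than every concatenation answers Question 1 of \cite{HPX}. Table \ref{tab} compares these results with earlier ones.

\begin{table}[ht]
\centering\small
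\caption{Linear MSR Codes with $n=d+1$ and $l_2\ge2$}\label{tab}
\begin{tabular}{|p{0.25\textwidth}|p{0.29\textwidth}|p{0.40\textwidth}|}
\hline
Problem & Earlier results & This paper\\ \hline
Range of $\pi=l_2\beta$ & $(l_2-1)\beta<r$ \cite{HPX} & also $(l_2-1)\beta^2\le(k-l_2)(r-1)$\\ \hline
Equality in (\ref{H}) for $1<\beta<r$ & asked in \cite{HPX} & impossible\\ \hline
Equality in (\ref{G}) & at $\alpha=r^{n-1}$ \cite{Rawat}; implicitly at $\alpha=r^k$ \cite{DLW} & if and only if $\alpha=\lambda r^{k-1}$ and a $k$-$(n,k+1,\lambda)$ design exists\\ \hline
Bound on $\alpha-\pi$ for $r^2\le\alpha<r^{k-1}$ & $(1-1/r)^{l_2}\alpha$ \cite{GRCP,HPX} & $(1-\eta)(1-1/r)^{l_2}\alpha$ with $\eta>0$\\ \hline
Lower bound on $\alpha$ & $\exp(\Omega(k/r))$ \cite{AG} & $r^{(k-1)/(2r)}$\\ \hline
\end{tabular}
\end{table}

{\bf Organization:} Section 2 describes the codes and the eavesdropper in terms of subspaces. Section 3 proves properties of repair data that hold for every linear MSR code. Section 4 applies them to secrecy capacity and collects the outcome in Theorem \ref{main}. Section 5 is the conclusion.

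\section{PRELIMINARIES}

This section fixes the notation, describes a code by its parity checks, and recalls the formula for secrecy capacity.

\subsection{Notation}

Unless stated otherwise, $n=d+1=k+r$. Nodes are indexed by $[n]=\{1,\dots,n\}$, and $Q+a$ abbreviates $Q\cup\{a\}$. We write $\Bin_m$ for a binomial random variable with $m$ trials and success probability $1/r$.

Each stored or transmitted symbol is a linear form in the $k\alpha$ input symbols, over a finite field. Let $W_i$ be the $\alpha$-dimensional space of forms stored on node $i$, and let $S_i^j\subseteq W_i$ be the space of forms that it sends to repair node $j$. The code is MSR when any $k$ of the $W_i$ are linearly independent, $\dim S_i^j\le\beta$, and $W_j\subseteq\sum_{i\ne j}S_i^j$.

\subsection{Parity Checks}

Let $D=\{(w_1,\dots,w_n)\in\bigoplus_iW_i:\sum_iw_i=0\}$, and let $\rho_i:D\to W_i$ be the $i$th coordinate. For $T\subseteq[n]$ put $\rho_T=(\rho_a)_{a\in T}$. The next lemma is a form of the usual interference alignment conditions.

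\begin{lemma}\label{parity}
There are subspaces $D_1,\dots,D_n\subseteq D$ such that
\begin{itemize}
\item[] {\rm(P1)} $\rho_T:D\to\bigoplus_{a\in T}W_a$ is bijective for every $r$-set $T$;
\item[] {\rm(P2)} $\rho_j$ maps $D_j$ bijectively onto $W_j$;
\item[] {\rm(P3)} $\dim\rho_i(D_j)\le\beta$ for $i\ne j$.
\end{itemize}
Moreover, $S_i^j=\rho_i(D_j)$ has dimension $\beta$, and
\begin{equation}\label{split}
\rho_T(D_j)=\bigoplus_{a\in T}S_a^j\qquad\text{if }|T|=r,\ j\notin T.
\end{equation}
Conversely, any spaces and linear maps with $\dim W_i=\alpha$ that satisfy {\rm(P1)--(P3)} define an MSR code with $S_i^j=\rho_i(D_j)$.
\end{lemma}

\begin{proof}
The space of all forms is the direct sum of the $W_i$ with $i\notin T$, which gives (P1). Express each vector of a basis of $W_j$ through the repair data of node $j$, and let $D_j$ be the span of the resulting checks. Then (P2) holds and $\rho_i(D_j)\subseteq S_i^j$, which gives (P3). The left side of (\ref{split}) has dimension $r\beta$ and is contained in the right side. Hence the two are equal and each $S_a^j$ has dimension $\beta$.

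For the converse, take $(\bigoplus_iW_i)/\rho_{[n]}(D)$ as the space of forms. By (P1) it has dimension $k\alpha$, and any $k$ of the $W_i$ are independent in it. By (P2) and (P3), the checks in $D_j$ repair node $j$. \qed
\end{proof}

\begin{remark}\label{generic}
We will use two consequences. First, by (\ref{split}), sums and intersections of spaces $D_j$ with $j\notin T$ can be computed separately in each coordinate $a\in T$.

Second, suppose that each $\rho_i$ ranges over a linear space of maps satisfying (P3). Every instance of (P1) or (P2) says that a determinant is nonzero. If each instance holds for some choice of the maps, then the product of these determinants is a nonzero polynomial. So all instances hold together for some choice over a large enough extension field. This way of choosing coefficients is standard; see for example \cite{SAK}.
\end{remark}

\subsection{A Formula for Secrecy Capacity}

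\emph{\textbf{Eavesdropper Model:}} The $k\alpha$ input symbols are produced from a secret file and random symbols. For all disjoint sets $E,F$ of sizes $l_1,l_2$, the file must be independent of the contents of $E$ together with all repair data sent to $F$. As usual, the symbols may be taken from an extension field, which changes none of the dimensions above.

For $|F|\le k-1$ and $g\notin F$, put
\[
u(F)=\alpha-\dim\sum_{j\in F}S_g^j .
\]
We quote the following from \cite[Lemma 6, Theorem 1 and Remark 6]{HPX}. Its achievability part is the rank-metric precoding of \cite{RKSV}.

\begin{lemma}\label{formula}
The number $u(F)$ does not depend on $g$. For $l_1+l_2\le k-1$,
\[
B^{(s)}=(k-l_1-l_2)(\alpha-\pi),\qquad\text{where }\alpha-\pi=\min_{|F|=l_2}u(F).
\]
\end{lemma}

\section{REPAIR DATA OF GENERAL LINEAR MSR CODES}

By Lemma \ref{formula}, secrecy depends only on how the repair subspaces of one node overlap. This section gives the tools that control these overlaps.

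\subsection{Subspace Families}

\begin{definition}
Subspaces $H_1,\dots,H_m$ of a space $V$ form an \emph{$r$-family} if for each $j$ there are linear maps $\Phi_{j,1},\dots,\Phi_{j,r}:V\to V$ that send $H_i$ into itself for every $i\ne j$, and for which
\[
H_j^r\to V,\qquad(h_1,\dots,h_r)\mapsto\sum_a\Phi_{j,a}h_a
\]
is injective. The family is \emph{full} if $\dim V=r\dim H_j$ for all $j$. We write $H_F=\sum_{i\in F}H_i$.
\end{definition}

Full families are a variant of the MSR subspace families of \cite{TWB,GTC,AG}, and part (a) below is the reduction used in those papers.

\begin{lemma}\label{family}
{\rm(a)} In an MSR code, let $|J|=k-1$ and $g\notin J$. Then $(S_g^j)_{j\in J}$ is a full $r$-family in $W_g$.

{\rm(b)} Let $H_1,\dots,H_n$ be a full $r$-family in $V$, with $n>r$. Over an extension field there is an MSR code with $k=n-r$ in which each $W_g$ is a copy of $V$ and $S_g^j=H_j$.
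\end{lemma}

\begin{proof}
(a) For an $r$-set $T$, $a\in T$ and $b\notin T$, let $\phi^T_{a,b}:W_a\to W_b$ be the restriction of $\rho_b\rho_T^{-1}$ to the summand $W_a$. It is bijective, by (P1) for $(T\setminus\{a\})+b$. By (\ref{split}), it sends $S_a^i$ onto $S_b^i$ for all $i\notin T+b$.

Now let $|J'|\le k-1$, and let $a,b\notin J'$ be distinct. We can choose $T\ni a$ disjoint from $J'+b$. Thus some isomorphism $W_a\to W_b$ \emph{respects} $J'$, meaning that it sends $S_a^i$ onto $S_b^i$ for all $i\in J'$. For $a=b$ the identity does so.

Fix $j\in J$ and an $r$-set $T$ disjoint from $J$. Take isomorphisms $\sigma_a:W_g\to W_a$ respecting $J$, for $a\in T$, and $\sigma:W_j\to W_g$ respecting $J\setminus\{j\}$. The maps $\Phi_{j,a}=\sigma\phi^T_{a,j}\sigma_a$ preserve $S_g^i$ for $i\in J\setminus\{j\}$. The required injectivity follows from (\ref{split}) and (P2).

(b) Put $D=V^r$, $D_j=H_j^r$ and $\rho_i(v_1,\dots,v_r)=\sum_a\Psi_{i,a}v_a$. Here $\Psi_{i,a}$ ranges over the maps that preserve all $H_j$ with $j\ne i$, so (P3) holds. The choice $\Psi_{i,a}=\Phi_{i,a}$ gives (P2). For a given $T$, we obtain (P1) by letting the $\rho_i$ with $i\in T$ be the $r$ coordinate projections. Now apply Remark \ref{generic}. \qed
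\end{proof}

\subsection{The Defect of a Subspace}

In a full $r$-family, define the \emph{defect} of a subspace $U$ at $j$ by
\[
\delta_j(U)=\dim U-r\dim(U\cap H_j).
\]

\begin{lemma}\label{defect}
Let $U,U'$ be formed by sums and intersections from $0$, $V$ and the $H_i$ with $i\ne j$. Then $\delta_j(U)\ge0$ and
\begin{equation}\label{submod}
\delta_j(U+U')+\delta_j(U\cap U')\le\delta_j(U)+\delta_j(U').
\end{equation}
For $j\notin F$, the numbers $u(F)=\dim V-\dim H_F$ satisfy
\begin{equation}\label{rec}
u(F+j)=\Big(1-\frac1r\Big)u(F)-\frac{\delta_j(H_F)}r .
\end{equation}
\end{lemma}

\begin{proof}
The maps $\Phi_{j,a}$ preserve $U$, so they embed $(U\cap H_j)^r$ in $U$. This gives $\delta_j(U)\ge0$. Inequality (\ref{submod}) follows from $(U\cap H_j)+(U'\cap H_j)\subseteq(U+U')\cap H_j$. For (\ref{rec}), substitute the definition of $\delta_j$ into $u(F+j)=u(F)-\dim H_j+\dim(H_F\cap H_j)$. \qed
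\end{proof}

\begin{remark}\label{old}
Dropping the defect in (\ref{rec}) gives (\ref{G}). Also, $\delta_j(H_F)\ge0$ forces $H_F\cap H_j=0$ when $|F|\beta<r$. So any $\lceil r/\beta\rceil$ or fewer members of the family are independent, which gives (\ref{H}). We will improve these known bounds by showing that defects cannot all be small.
\end{remark}

\subsection{A Bound on Multiple Overlaps}

Let $H_1,\dots,H_m$ be an $r$-family in $V$, not necessarily full. Let $A_i$ be the algebra of linear maps $V\to V$ that preserve each of $H_1,\dots,H_i$. Alrabiah and Guruswami \cite{AG} showed, by composing with the maps $\Phi_{i,a}$, that $\dim A_i$ decays geometrically for MSR subspace families. We apply their idea to restrictions. For a subspace $U$, put
\[
f_i(U)=\dim\{\psi|_U:\psi\in A_i\}.
\]
Since $A_i$ contains the identity, $f_i(U)\ge1$ whenever $U\ne0$.

\begin{lemma}\label{key}
For all subspaces $U,U'$ and $1\le i\le m$,
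\begin{align}
f_i(U+U')+f_i(U\cap U')&\le f_i(U)+f_i(U'),\label{fsub}\\
f_i(U)+(r-1)f_i(U\cap H_i)&\le f_{i-1}(U).\label{fdrop}
\end{align}
\end{lemma}

\begin{proof}
Let $K(U)$ be the space of maps in $A_i$ that vanish on $U$. It has codimension $f_i(U)$ in $A_i$. We have $K(U+U')=K(U)\cap K(U')$ and $K(U\cap U')\supseteq K(U)+K(U')$, and (\ref{fsub}) follows.

Put $X=U\cap H_i$. If $\psi_1,\dots,\psi_r\in A_i$, then $\sum_a\Phi_{i,a}\psi_a\in A_{i-1}$. Each $\psi_a$ sends $X$ into $H_i$, so this sum vanishes on $X$ only if every $\psi_a$ does. Hence
\[
rf_i(X)\le f_{i-1}(X).
\]
Next, $f_i(U)-f_i(X)$ is the dimension of $\{\psi|_U:\psi\in A_i,\ \psi|_X=0\}$. As $A_i\subseteq A_{i-1}$,
\[
f_i(U)-f_i(X)\le f_{i-1}(U)-f_{i-1}(X).
\]
The sum of the last two inequalities is (\ref{fdrop}). \qed
\end{proof}

Define the \emph{level subspaces} by $L_0^i=V$, by $L_s^0=0$ for $s\ge1$, and by
\begin{equation}\label{level}
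L_s^i=L_s^{i-1}+(L_{s-1}^{i-1}\cap H_i)\qquad(s,i\ge1).
\end{equation}
By induction, $L_s^i\subseteq L_{s-1}^i$, and $L_s^i=0$ for $s>i$. In particular, the two summands in (\ref{level}) intersect in $L_s^{i-1}\cap H_i$. If the $H_j$ are coordinate subspaces, then $L_s^i$ is spanned by the coordinates that belong to at least $s$ of $H_1,\dots,H_i$.

\begin{lemma}\label{depth}
If $L_M^m\ne0$, then $r^M\le(\dim V)^2$.
\end{lemma}

\begin{proof}
Let $c_0=1$ and $c_s=r^s-r^{s-1}$ for $s\ge1$. Then $c_1=(r-1)c_0$, and $c_{s+1}-c_s=(r-1)c_s$ for $s\ge1$. Consider
\[
\Omega_i=\sum_{s\ge0}c_sf_i(L_s^i).
\]
Fix $i\ge1$ and write $L_s=L_s^{i-1}$. By (\ref{fsub}), for $s\ge1$,
\[
f_i(L_s^i)\le f_i(L_s)+f_i(L_{s-1}\cap H_i)-f_i(L_s\cap H_i).
\]
Multiply by $c_s$, sum over $s$, and then use (\ref{fdrop}):
\[
\Omega_i\le\sum_{s\ge0}c_s\big[f_i(L_s)+(r-1)f_i(L_s\cap H_i)\big]\le\sum_{s\ge0}c_sf_{i-1}(L_s)=\Omega_{i-1}.
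\]
Thus $\Omega_m\le\Omega_0=(\dim V)^2$. If $L_M^m\ne0$, then $\Omega_m\ge c_0+\dots+c_M=r^M$. \qed
\end{proof}

\begin{corollary}\label{subpack}
Every linear MSR code with $n\ge d+1$ has $\alpha\ge r^{(k-1)/(2r)}$.
\end{corollary}

\begin{proof}
Keep $d+1$ nodes and take the family of Lemma \ref{family}(a), with $m=k-1$. Taking dimensions in (\ref{level}) and telescoping gives $\sum_{s\ge1}\dim L_s^m=\sum_i\dim H_i=m\alpha/r$. Each term is at most $\alpha$, so $L^m_{\lceil m/r\rceil}\ne0$. Apply Lemma \ref{depth}. \qed
\end{proof}

\section{SECRECY CAPACITY FOR GIVEN SUB-PACKETIZATION}

As in \cite{HPX}, we separate the parameters for which every code has the same capacity from those for which we prove upper bounds. We then determine when the known bounds are attained. Throughout, $l_2\ge2$ and $l_1+l_2\le k-1$.

\subsection{Category 1: A Larger Range for the Precise Value}

Let $t^*$ be the largest integer $x\le k-1$ such that
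\begin{equation}\label{tstar}
(x-1)\beta<r\qquad\text{or}\qquad(x-1)\beta^2\le(k-x)(r-1).
\end{equation}
The first alternative is the condition of \cite{HPX}.

\begin{theorem}\label{exact}
If $l_2\le t^*$, then $\pi=l_2\beta$. If $l_2>t^*$, then
\[
\alpha-\pi\le(\alpha-t^*\beta)\Big(1-\frac1r\Big)^{l_2-t^*}.
\]
\end{theorem}

\begin{proof}
Take a family $H_1,\dots,H_{k-1}$ from Lemma \ref{family}(a). By Lemma \ref{formula} and (\ref{rec}), it suffices to find $t^*$ independent members. If $t^*$ satisfies the first alternative in (\ref{tstar}), Remark \ref{old} provides them.

Assume the second alternative. Order the family so that $H_1,\dots,H_p$ is a maximal independent subfamily, and put $U=H_1\oplus\dots\oplus H_p$. Maps in $A_p$ act block-diagonally on $U$, so $f_p(U)\le p\beta^2$. By maximality, $U\cap H_i\ne0$ for $i>p$. Hence (\ref{fdrop}) gives $f_i(U)\le f_{i-1}(U)-(r-1)$ for these $i$. If $p<t^*$, then
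\[
1\le f_{k-1}(U)\le p\beta^2-(k-1-p)(r-1)\le(t^*-1)\beta^2-(k-t^*)(r-1)\le0,
\]
a contradiction. \qed
\end{proof}

\begin{remark}
Concatenated product-matrix codes, where they exist, are therefore optimal for their $\beta$ whenever $l_2\le t^*$. For example, let $k=101$, $d=200$ and $\beta=10$. The capacity is determined in \cite{HPX} for $l_2\le10$, and here for $l_2\le50$. At $l_2=50$, inequality (\ref{H}) gives $\alpha-\pi\le602$, while the true value is $500$.
\end{remark}

\subsection{Category 2: A Smaller Upper Bound}

\subsubsection{4.2.1 The bound.}
Define
\begin{equation}\label{eta}
\eta=\frac4{(k-1)^3}\max_{0\le b\le k-1}r^{-b}\Pr\big[\Bin_{k-1-b}>2(\log_r\alpha-b)\big],
\end{equation}
where $b$ is an integer. The term $b=k-1$ shows that $\eta>0$ whenever $\alpha<r^{k-1}$.

\begin{theorem}\label{upper}
Every linear MSR code satisfies $\alpha-\pi\le(1-\eta)(1-1/r)^{l_2}\alpha$.
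\end{theorem}

\begin{proof}
Take a family $H_1,\dots,H_m$ from Lemma \ref{family}(a), with $m=k-1$, and put $\delta=\max_{i\ne j}\delta_j(H_i)$. Apply (\ref{rec}) along an $l_2$-set that begins with a maximizing pair. This gives
\[
\alpha-\pi\le\Big(1-\frac1r\Big)^{l_2-2}\Big[\Big(1-\frac1r\Big)^2\alpha-\frac\delta r\Big].
\]
It remains to prove $\delta/r\ge\eta\alpha$.

Fix $b$, and let $I=H_1\cap\dots\cap H_b$, with $I=V$ if $b=0$. For $j>b$ the maps $\Phi_{j,a}$ preserve $I$, so $(I\cap H_j)_{j>b}$ is an $r$-family in $I$. Index its level subspaces by $i=b,\dots,m$. Thus $L_0^i=I$, $L_s^b=0$ for $s\ge1$, and (\ref{level}) holds for $i>b$.

\smallskip
1. \emph{The defects stay small.} By Lemma \ref{defect}, an intersection of $p$ members other than $H_j$ has defect at most $p\delta$ at $j$. For $b<i<j$ and $s\ge1$, inequality (\ref{submod}) gives
\[
\delta_j(L_s^i)\le\delta_j(L_s^{i-1})+\delta_j(L_{s-1}^{i-1}\cap H_i)-\delta_j(L_s^{i-1}\cap H_i).
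\]
When we sum over $s\ge1$, the last two terms telescope to $\delta_j(I\cap H_i)\le(b+1)\delta$. Hence
\[
\sum_{s\ge1}\delta_j(L_s^{j-1})\le(j-1-b)(b+1)\delta\le\Delta,\qquad\text{where }\Delta=\frac{m^2\delta}4 .
\]
Defects are nonnegative and $(m-1)\delta\le\Delta$. So $\delta_j(L_s^{j-1})\le\Delta$ for all $j>b$ and $s\ge0$, and $\delta_j(H_1\cap\dots\cap H_{j-1})\le\Delta$ for $j\le b$.

\smallskip
2. \emph{The dimensions are nearly binomial.} Intersecting with $H_1,\dots,H_b$ in turn gives
\[
\alpha r^{-b}-b\Delta/r\le\dim I\le\alpha r^{-b}.
\]
For $i>b$ and $s\ge1$,
\begin{align*}
\dim L_s^i&=\dim L_s^{i-1}-\dim(L_s^{i-1}\cap H_i)+\dim(L_{s-1}^{i-1}\cap H_i)\\
&\ge\Big(1-\frac1r\Big)\dim L_s^{i-1}+\frac1r\dim L_{s-1}^{i-1}-\frac\Delta r .
\end{align*}
Binomial tails satisfy the same recursion with equality and without the last term. By induction on $i$, for all $s\ge0$,
\begin{equation}\label{tail}
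\dim L_s^i\ge\alpha r^{-b}\Pr[\Bin_{i-b}\ge s]-i\Delta/r .
\end{equation}

\smallskip
3. \emph{The high levels vanish.} Let $M$ be the least nonnegative integer greater than $2(\log_r\alpha-b)$. Then $r^M>(\dim I)^2$, so $L_M^m=0$ by Lemma \ref{depth}. Now (\ref{tail}) gives
\[
\frac{m^3\delta}{4r}\ge\alpha r^{-b}\Pr[\Bin_{m-b}\ge M].
\]
Maximizing over $b$ yields $\delta/r\ge\eta\alpha$. \qed
\end{proof}

\begin{remark}
Fix $r$, $l_2$ and $0<\varepsilon<1$, and suppose $\alpha\le r^{(1-\varepsilon)k}$. Take $b=\lceil\log_r\alpha-\varepsilon k/(3r)\rceil$, which is nonnegative by Corollary \ref{subpack}. The probability in (\ref{eta}) then tends to $1$ as $k\to\infty$, so $\eta\alpha\ge r^{\varepsilon k/(3r)-o(k)}$. Such a code falls short of (\ref{G}) by a number of symbols that is exponential in $k$.
\end{remark}

\subsubsection{4.2.2 Codes that come close to the bound.}
A binomial tail also appears on the side of achievability.

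\begin{theorem}\label{construct}
Let $M$ be an integer with $n/r<M\le n$. Over a large enough field there is an MSR code with $\alpha\le M(\mathrm er)^M$ and
\[
\frac{\alpha-\pi}\alpha\ge\Big(1-\frac1r\Big)^{l_2}-\binom{l_2}2\Pr[\Bin_{n-2}=M-1].
\]
\end{theorem}

\begin{proof}
Put $w_s=(rM-n)(r-1)^{M-1-s}$ for $s<M$, $w_M=M$, and $w_s=0$ for $s>M$. Let $V$ have a basis with $w_{|X|}$ vectors of \emph{type} $X$ for each $X\subseteq[n]$. Let $H_j$ be spanned by the basis vectors whose type contains $j$.

\smallskip
1. \emph{This is a full $r$-family.} Fix $j$, and let $Y\subseteq[n]\setminus\{j\}$ have size $s$. The \emph{sources} at $Y$ are the $rw_{s+1}$ pairs $(z,a)$ with $z$ of type $Y+j$ and $a\in[r]$. The \emph{targets} at $Y$ are the $w_s+w_{s+1}$ basis vectors of type $Y$ or $Y+j$.

For $s\le M-2$ the two numbers agree, and we match sources with targets at $Y$. For $s=M-1$ we do the same, and $n-M$ sources remain. We match one of them with a target at $Y+i$ for each of the $n-M$ nodes $i\notin Y+j$. Each $M$-set has $M$ targets and no sources of its own, and it receives $M$ sources in this way. The matching is therefore a bijection.

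Let $\Phi_{j,a}z$ be the target matched with $(z,a)$, and let $\Phi_{j,a}$ vanish on the basis vectors outside $H_j$. No element other than $j$ is ever removed from a type, so these maps preserve $H_i$ for $i\ne j$. Lemma \ref{family}(b) now gives a code with $\alpha=\dim V$.

\smallskip
2. \emph{The size of $\alpha$.} Let $Z=r^n(r-1)^{M-n}$, so that $\binom ns(r-1)^{M-s}=Z\Pr[\Bin_n=s]$. For $s\le M$ we have $(r-1)^{M-1-s}\le w_s\le M(r-1)^{M-s}$. Also $\Pr[\Bin_n\le M]\ge1/2$, since $\Bin_n$ has a median that is at most $\lceil n/r\rceil$. Hence
\[
\frac Z{2(r-1)}\le\alpha\le MZ=Mr^M\Big(1+\frac1{r-1}\Big)^{n-M}\le M(\mathrm er)^M,
\]
where the last step uses $n-M\le(r-1)M$.

\smallskip
3. \emph{The leakage.} The defect $\delta_j(H_i)$ counts the matched pairs that go from a set $Y\not\ni i$ to $Y+i$. So it equals
\[
\delta=\binom{n-2}{M-1}=\frac{(r-1)Z}{r^2}\Pr[\Bin_{n-2}=M-1]\le2\alpha\Pr[\Bin_{n-2}=M-1].
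\]
By Lemma \ref{defect}, $\delta_j(H_F)\le|F|\delta$ for $j\notin F$. Then (\ref{rec}) gives $u(F)\ge(1-1/r)^{l_2}\alpha-\binom{l_2}2\delta/r$ for every $l_2$-set $F$. The claim follows because $r\ge2$. \qed
\end{proof}

\begin{corollary}\label{tradeoff}
Fix $r$, $l_1$, $l_2$ and $\tau\in(1/r,1)$, and let $E(\tau)=\tau\ln(r\tau)+(1-\tau)\ln\frac{r(1-\tau)}{r-1}$. Let $\alpha_k$ be the least sub-packetization of a linear MSR code whose secrecy capacity is at least $1-\mathrm e^{-kE(\tau)}$ times the right side of {\rm(\ref{G})}. As $k\to\infty$,
\[
\frac\tau2-o(1)\le\frac{\log_r\alpha_k}k\le\Big(1+\frac1{\ln r}\Big)\tau+o(1).
\]
\end{corollary}

\begin{proof}
The function $E$ is strictly increasing on $(1/r,1)$. For $x$ in this interval and $m=k+O(1)$, Stirling's formula shows that $\Pr[\Bin_m>xk]$ and $\Pr[\Bin_m=\lceil xk\rceil-1]$ are both $\mathrm e^{-kE(x)+o(k)}$. If $2\log_r\alpha\le xk$ for a fixed $x<\tau$, the term $b=0$ in (\ref{eta}) gives $\eta>\mathrm e^{-kE(\tau)}$ for large $k$. This proves the lower bound. For the upper bound, use Theorem \ref{construct} with $M=\lceil xk\rceil$ for a fixed $x>\tau$. In both cases let $x$ tend to $\tau$. \qed
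\end{proof}

\subsection{When the Known Bounds Are Attained}

\subsubsection{4.3.1 The situations when $1<\beta<r$.}

\begin{theorem}\label{never}
Let $1<\beta<r$ and $l_2>t=\lceil r/\beta\rceil$. Then {\rm(\ref{H})} is strict for every linear MSR code.
\end{theorem}

\begin{proof}
Suppose that equality holds. By Remark \ref{old}, every $t$-set $F$ has $u(F)=\alpha-t\beta$. For $i\notin F$, extend $F+i$ to an $l_2$-set. By (\ref{rec}), equality forces $\delta_i(H_F)=0$. That is,
\[
r\dim\Big(S_a^i\cap\sum_{j\in F}S_a^j\Big)=t\beta\qquad\text{for all }a\notin F+i.
\]
Since $r\le t\beta<2r$, we have $t\beta=r$, and each of these intersections is a line.

Fix a node $i$, a $(t+1)$-set $C\not\ni i$, and an $r$-set $T$ disjoint from $C+i$. This is possible because $t+2\le k$. For $j\in C$, let $E_j\subseteq D_i$ be the preimage of $S_i^j$ under the isomorphism $\rho_i|_{D_i}$.

Let $F\subset C$ have size $t$, and put $X_F=D_i\cap\sum_{j\in F}D_j$. By Remark \ref{generic}, $\rho_T(X_F)$ is a direct sum of one line in each $W_a$, $a\in T$. So $\dim X_F=r$. The map $\rho_i$ embeds $X_F$ in $\sum_{j\in F}S_i^j$, which also has dimension $r$. Hence $X_F=\sum_{j\in F}E_j$.

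As $t\ge2$, any two elements of $C$ lie in a common $F$. For each $a\in T$, any two of the spaces $\rho_a(E_j)$, $j\in C$, therefore lie in a common line, and so all of them do. By (P1), $\dim\sum_{j\in C}E_j\le r$. But this dimension equals $\dim\sum_{j\in C}S_i^j=r+\beta-1>r$, a contradiction. \qed
\end{proof}

One might now expect that $\pi=l_2\beta$ whenever $\beta<r$ and $l_2\le r$. The next example shows that this is false.

\begin{example}\label{steiner}
Take a Steiner triple system on $[n]$ with $3\mid n$, that is, a set of triples covering each pair exactly once. Each point lies in $\beta=(n-1)/2$ triples. Put $r=2n/3$. For each triple $B$, let $V_B$ be the plane spanned by vectors $v_{i,B}$, $i\in B$, with the single relation $\sum_{i\in B}v_{i,B}=0$. Let $V=\bigoplus_BV_B$, and let $H_i$ be spanned by the $v_{i,B}$ with $B\ni i$. Then $\dim V=r\beta$ and
\begin{equation}\label{triples}
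\dim H_F=|F|\beta-\#\{B:B\subseteq F\}.
\end{equation}

We check that this is a full $r$-family. Fix $j$. Consider the maps that vanish on $V_B$ when $j\notin B$, and that send $v_{i,B}$ to an arbitrary vector of $H_i$ when $j\in B$ and $i\ne j$. They preserve every $H_i$ with $i\ne j$. The images of the vectors $v_{j,B}$ can be prescribed freely in the spaces $H_{B\setminus\{j\}}$. So it suffices to choose $r$ vectors from each of these $\beta$ spaces, all linearly independent.

By Rado's theorem \cite{Rado}, this is possible if any $p$ of the spaces span at least $pr$ dimensions. Their span is $H_F$ for a set $F\not\ni j$ of size $2p$. Each point of $F$ lies in at most $\beta-1$ triples inside $F$. Hence (\ref{triples}) gives $\dim H_F\ge2p\,(\beta-\frac{\beta-1}3)=pr$, as required.

Now take the lines of the affine space $\mathbb F_3^4$. Lemma \ref{family}(b) gives an MSR code with $n=81$, $k=27$, $r=54$ and $\beta=40$. A subset of $\mathbb F_3^4$ that contains no line has at most $20$ points \cite{Pellegrino}. Deleting one point from each line inside $F$ shows that $F$ contains at least $|F|-20$ lines. Therefore
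\[
\pi\le l_2\beta-(l_2-20)<l_2\beta\qquad\text{for }21\le l_2\le26.
\]
A concatenation of scalar codes has $\pi=l_2\beta$ in this range, by Remark \ref{old}. So this code is not a concatenation, and its secrecy capacity is strictly larger than that of any concatenation.
\end{example}

\subsubsection{4.3.2 The situations when $\beta\ge r$.}
Here (\ref{H}) coincides with (\ref{G}). A \emph{$k$-$(n,k+1,\lambda)$ design} is a multiset of $(k+1)$-subsets of $[n]$, called blocks, such that each $k$-subset lies in exactly $\lambda$ blocks. Repeated blocks are allowed. Designs have been used before to construct regenerating codes, for instance in \cite{TSAVK}. In the present problem every optimal code gives rise to one.

\begin{theorem}\label{design}
The following are equivalent.
\begin{itemize}
\item[] {\rm(i)} Over some finite field, a linear MSR code with parameters $\{n=d+1,k,d,\alpha,\beta\}$ attains {\rm(\ref{G})}.
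\item[] {\rm(ii)} $\alpha=\lambda r^{k-1}$ for a positive integer $\lambda$, and a $k$-$(n,k+1,\lambda)$ design exists.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Every pair of nodes lies in an $l_2$-set. So by (\ref{rec}), equality in (\ref{G}) forces $\dim(S_a^i\cap S_a^j)=\beta/r$ for all distinct $a,i,j$. By Remark \ref{generic}, $\dim(D_i\cap D_j)=\beta$.

The map $P_i=(\rho_i|_{D_i})^{-1}\rho_i$ is a projection of $D$ onto $D_i$. For $j\ne i$, the space $P_i(D_j)$ has dimension $\beta$ and contains $D_i\cap D_j$. Therefore
\[
P_i(D_j)=D_i\cap D_j .
\]
Put $D_Q=\bigcap_{j\in Q}D_j$, with $D_\emptyset=D$, and let $N(Q)=\dim D_Q$. For $a\notin Q$ we obtain $P_a(D_Q)\subseteq D_{Q+a}$. Equality holds because $P_a$ fixes $D_{Q+a}$. Thus $\dim\rho_a(D_Q)=N(Q+a)$, and Remark \ref{generic} gives
\begin{equation}\label{sum}
N(Q)=\sum_{a\in T}N(Q+a)\qquad\text{if }|T|=r,\ T\cap Q=\emptyset .
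\end{equation}

If $|Q|\le k-1$, at least $r+1$ nodes lie outside $Q$. Comparing different sets $T$ in (\ref{sum}) shows that $N(Q+a)=N(Q)/r$ for all $a\notin Q$. Since $N(\emptyset)=r\alpha$, every $k$-set $Q$ has $N(Q)=\alpha/r^{k-1}$. This number is therefore a positive integer $\lambda$. Finally, give each $(k+1)$-set $B$ the multiplicity $N(B)$. For $|Q|=k$, equation (\ref{sum}) says that the result is a $k$-$(n,k+1,\lambda)$ design.

\smallskip
(ii)$\Rightarrow$(i). Define $N(Q)=\lambda r^{k-|Q|}$ for $|Q|\le k$. Let $N(Q)$ be the multiplicity of $Q$ in the design for $|Q|=k+1$, and $0$ for larger sets. Then (\ref{sum}) holds. We build a code with these intersection dimensions in four steps.

\smallskip
1. \emph{Multiplicities.} Define integers
\[
w(X)=\sum_{Q\supseteq X}(-1)^{|Q\setminus X|}N(Q),\qquad\text{so that}\qquad N(Q)=\sum_{X\supseteq Q}w(X).
\]
We claim that $w(X)\ge0$. This is clear for $|X|\ge k+1$. Let $|X|=k+1-j$ with $j\ge1$, so that $r-1+j$ nodes lie outside $X$. By double counting, $X$ lies in $\frac\lambda j\binom{r-1+j}{j-1}=\frac\lambda r\binom{r-1+j}j$ blocks. Hence $w(X)=\frac\lambda r\kappa_j$, where
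\[
\kappa_j=\sum_{i=0}^j(-1)^i\binom{r-1+j}ir^{j-i}.
\]
Put $p=j-i$ and sum over $i$ first. As formal power series,
\begin{align*}
\sum_{j\ge0}\kappa_jx^j&=\sum_{p\ge0}\frac{(rx)^p}{(1+x)^{r+p}}=\frac{(1+x)^{1-r}}{1-(r-1)x}\\
&=\exp\Big(\sum_{p\ge1}\frac{(r-1)^p+(-1)^p(r-1)}p\,x^p\Big).
\end{align*}
The series inside the exponential has nonnegative coefficients, so $\kappa_j\ge0$.

\smallskip
2. \emph{The spaces.} Let $D$ have a basis with $w(X)$ vectors of type $X$ for each $X\subseteq[n]$. Write $X(z)$ for the type of a basis vector $z$. Let $D_j$ be spanned by the $z$ with $j\in X(z)$. Then $\dim D=r\alpha$, $\dim D_j=\alpha$ and $\dim(D_i\cap D_j)=\beta$ for $i\ne j$.

Let $W_i$ be a copy of $D_i$. Let $\rho_i$ range over the linear maps that send each basis vector $z$ into the span of the $z'$ with $X(z')\supseteq X(z)+i$. Then $\rho_i(D_j)\subseteq D_i\cap D_j$, which gives (P3). The coordinate projection onto $D_i$ is one such map, and it satisfies (P2).

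\smallskip
3. \emph{Condition} (P1). Fix an $r$-set $T$. A \emph{slot} is a pair $(a,z')$ with $a\in T\cap X(z')$. The slots index a basis of $\bigoplus_{a\in T}W_a$. For $Y\subseteq[n]\setminus T$, let $\nu(Y)$ count the basis vectors $z$ with $X(z)\setminus T=Y$. Let $\nu'(Y)$ count the slots $(a,z')$ with $X(z')\setminus T=Y$. Equation (\ref{sum}) says that
\[
\sum_{Y\supseteq Q}\nu(Y)=\sum_{Y\supseteq Q}\nu'(Y)\qquad\text{for all }Q\subseteq[n]\setminus T.
\]
Hence $\nu=\nu'$, by M\"obius inversion.

For each $Y$, match these vectors with these slots as follows. A vector $z$ whose type meets $T$ takes one of its own slots $(a,z)$. The remaining vectors have type exactly $Y$, and they take the remaining slots in any order. If $z$ is matched with $(a,z')$, then $X(z')\supseteq X(z)+a$. Set $\rho_a(z)=z'$, and $\rho_{a'}(z)=0$ for the other $a'\in T$. These maps are of the allowed form, and $\rho_T$ is given by a permutation matrix. By Remark \ref{generic} and Lemma \ref{parity}, we obtain an MSR code with $S_g^j=D_g\cap D_j$.

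\smallskip
4. \emph{Secrecy.} For $|F|\le k-1$ and $g\notin F$, the number $u(F)$ counts the basis vectors whose type contains $g$ and avoids $F$. By inclusion--exclusion,
\[
u(F)=\sum_{Q\subseteq F}(-1)^{|Q|}N(Q+g)=\alpha\Big(1-\frac1r\Big)^{|F|}.
\]
By Lemma \ref{formula}, the code attains (\ref{G}). \qed
\end{proof}

\begin{corollary}\label{highrate}
The least $\alpha$ at which {\rm(\ref{G})} is attained lies between $r^{k-1}$ and $r^k$. It equals $r^{k-1}$ if and only if a Steiner system $S(k,k+1,n)$ exists. If $d\le2k$, then {\rm(\ref{G})} can be attained if and only if $r^k$ divides $\alpha$.
\end{corollary}

\begin{proof}
A Steiner system is a design with $\lambda=1$. If $r\mid\lambda$, taking every $(k+1)$-set $\lambda/r$ times gives a design. This proves the first two claims and the sufficiency in the third.

The inclusion matrix of $k$-sets against $(k+1)$-sets has full rank over $\mathbb Q$ \cite{Gottlieb}. If $n\le2k+1$, then $\binom n{k+1}\le\binom nk$, so the design equations have only one rational solution. All multiplicities thus equal $\lambda/r$, which must be an integer. \qed
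\end{proof}

\begin{remark}
For $(n,k)=(14,10)$, the least sub-packetization that attains (\ref{G}) is exactly $4^{10}$, although MSR codes exist with $\alpha=4^3$ \cite{LWHY}. For $(n,k)=(8,3)$, the planes of $\mathbb F_2^3$ form an $S(3,4,8)$. The least value is then $25$, compared with $r^k=125$ and with $5^7$ in \cite{Rawat}.
\end{remark}

\subsection{Putting Together}

The preceding results combine into the following strengthening of \cite[Theorem 6]{HPX}.

\begin{theorem}\label{main}
Let $n=d+1$, $r=d-k+1\ge2$, $l_2\ge2$ and $l_1+l_2\le k-1$. Define $t^*$ by {\rm(\ref{tstar})} and $\eta$ by {\rm(\ref{eta})}. Every linear MSR code has $B^{(s)}=(k-l_1-l_2)(\alpha-\pi)$, where $\pi=l_2\beta$ if $l_2\le t^*$, and
\[
\alpha-\pi\le\min\Big\{(\alpha-t^*\beta)\Big(1-\frac1r\Big)^{l_2-t^*},\ (1-\eta)\Big(1-\frac1r\Big)^{l_2}\alpha\Big\}
\]
if $l_2>t^*$. For $\beta\ge2$ and $l_2>\lceil r/\beta\rceil$, some linear MSR code attains {\rm(\ref{H})} if and only if $\alpha=\lambda r^{k-1}$ and a $k$-$(n,k+1,\lambda)$ design exists.
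\end{theorem}

\begin{proof}
The value and the bounds come from Lemma \ref{formula} and Theorems \ref{exact} and \ref{upper}. For $\beta\ge r$, the last claim is Theorem \ref{design}. For $1<\beta<r$, both sides of the equivalence fail: the first by Theorem \ref{never}, and the second because $\alpha<r^2\le r^{k-1}$. \qed
\end{proof}

\begin{remark}
Our upper bounds and necessary conditions also hold for $n>d+1$, by restriction to $d+1$ nodes. More is true for codes that are \emph{stable} in the sense of \cite{HPX}, meaning that $S_i^j$ does not depend on the helper set. Suppose that such a code attains (\ref{G}), and fix a $k$-set $Q$. By the proof of Theorem \ref{design}, any $r$ of the numbers $\dim\bigcap_{j\in Q}S_a^j$, $a\notin Q$, add up to $\lambda$. There are at least $r+1$ of them, so each equals $\lambda/r$. Hence $r^k\mid\alpha$ at every rate.
\end{remark}

\subsection{Further Discussions}

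Theorem \ref{main} does not give the largest secrecy capacity for every $\alpha$. By Corollary \ref{highrate}, such a formula would also decide for which $n$ and $k\ge3$ a Steiner system $S(k,k+1,n)$ exists. Our constructions, moreover, use generic coefficients from a large field. Two more limited problems remain.

\begin{question}
What is the true exponent in Corollary \ref{tradeoff}? The factor $1/2$ in its lower bound comes from Lemma \ref{depth}, as does the one in Corollary \ref{subpack}.
\end{question}

\begin{question}
Can the codes of Theorem \ref{design} with $\lambda<r$ be constructed explicitly over fields of size polynomial in $n$?
\end{question}

\section{CONCLUSION}

We have found exactly which sub-packetizations allow a linear MSR code with $n=d+1$ to reach the secrecy bound (\ref{G}) when two or more repairs are observed. They correspond to $k$-$(n,k+1,\lambda)$ designs, and for $d\le2k$ they are the multiples of $r^k$. For $\alpha<r^{k-1}$ we proved a smaller upper bound, and we determined the cost of approaching (\ref{G}) exponentially fast up to a constant factor in $\log\alpha$. For small $\beta$ we enlarged the range of the exact formula and answered the two questions of \cite{HPX}.

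\begin{thebibliography}{99}

\bibitem{AG} O. Alrabiah and V. Guruswami. An exponential lower bound on the sub-packetization of MSR codes. STOC 2019. arXiv:1901.05112.

\bibitem{BK} S. B. Balaji and P. V. Kumar. A tight lower bound on the sub-packetization level of optimal-access MSR and MDS codes. ISIT 2018.

\bibitem{DGWWR} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran. Network coding for distributed storage systems. IEEE Trans. Inf. Theory 56, 2010.

\bibitem{DLW} I. Duursma, X. Li and H.-P. Wang. Multilinear algebra for distributed storage. arXiv:2006.08911.

\bibitem{DW} I. Duursma and H.-P. Wang. Multilinear algebra for minimum storage regenerating codes. arXiv:2006.16998.

\bibitem{EM} M. Elyasi and S. Mohajer. Cascade codes for distributed storage systems. IEEE Trans. Inf. Theory 66, 2020.

\bibitem{GRCP} S. Goparaju, S. El Rouayheb, R. Calderbank and H. V. Poor. Data secrecy in distributed storage systems under exact repair. arXiv:1304.3156.

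\bibitem{GTC} S. Goparaju, I. Tamo and R. Calderbank. An improved sub-packetization bound for minimum storage regenerating codes. IEEE Trans. Inf. Theory 60, 2014.

\bibitem{Gottlieb} D. H. Gottlieb. A certain class of incidence matrices. Proc. Amer. Math. Soc. 17, 1966.

\bibitem{HPX} K. Huang, U. Parampalli and M. Xian. On secrecy capacity of minimum storage regenerating codes. arXiv:1505.01986.

\bibitem{LWHY} G. Li, N. Wang, S. Hu and M. Ye. MSR codes with linear field size and smallest sub-packetization for any number of helper nodes. arXiv:2303.10467.

\bibitem{PRR} S. Pawar, S. El Rouayheb and K. Ramchandran. Securing dynamic distributed storage systems against eavesdropping and adversarial attacks. IEEE Trans. Inf. Theory 57, 2011.

\bibitem{Pellegrino} G. Pellegrino. Sul massimo ordine delle calotte in $S_{4,3}$. Matematiche (Catania) 25, 1970.

\bibitem{Rado} R. Rado. A theorem on independence relations. Quart. J. Math. 13, 1942.

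\bibitem{RK} V. A. Rameshwar and N. Kashyap. Achieving secrecy capacity of minimum storage regenerating codes for all feasible $(n,k,d)$ parameter values. arXiv:1902.09865.

\bibitem{RSK} K. V. Rashmi, N. B. Shah and P. V. Kumar. Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction. IEEE Trans. Inf. Theory 57, 2011.

\bibitem{Rawat} A. S. Rawat. A note on secure minimum storage regenerating codes. arXiv:1608.01732.

\bibitem{RKSV} A. S. Rawat, O. O. Koyluoglu, N. Silberstein and S. Vishwanath. Optimal locally repairable and secure codes for distributed storage systems. arXiv:1210.6954.

\bibitem{SAK} B. Sasidharan, G. K. Agarwal and P. V. Kumar. A high-rate MSR code with polynomial sub-packetization level. ISIT 2015.

\bibitem{SRK} N. B. Shah, K. V. Rashmi and P. V. Kumar. Information-theoretically secure regenerating codes for distributed storage. GLOBECOM 2011.

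\bibitem{TWB} I. Tamo, Z. Wang and J. Bruck. Access versus bandwidth in codes for storage. IEEE Trans. Inf. Theory 60, 2014.

\bibitem{TSAVK} C. Tian, B. Sasidharan, V. Aggarwal, V. A. Vaishampayan and P. V. Kumar. Layered, exact-repair regenerating codes via embedded error correction and block designs. arXiv:1408.0377.

\bibitem{WML} K. Wang, W. Ma, Z. Li, Y. Zhang, X. Li and G. Luo. MSR codes with polynomial subpacketization via symmetric algebra and multivariate interpolation. arXiv:2611.37207.

\bibitem{YB} M. Ye and A. Barg. Explicit constructions of high-rate MDS array codes with optimal repair bandwidth. IEEE Trans. Inf. Theory 63, 2017.

\end{thebibliography}

\end{document}
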